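\documentclass[11pt,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,microtype}
\usepackage[margin=1.05in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}
\numberwithin{equation}{section}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem*{restated}{Theorem A}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\C}{\mathbb C}
\newcommand{\Disc}{\mathbb D}
\newcommand{\cD}{\overline{\mathbb D}}
\newcommand{\T}{\mathbb T}
\newcommand{\cA}{\mathcal A}
\newcommand{\cP}{\mathcal P}
\newcommand{\cL}{\mathcal L}
\newcommand{\ddb}{i\partial\bar\partial}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\vol}{vol}

\title[Brody hyperbolicity and canonical ampleness]
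{Brody Hyperbolicity, Harmonic Majorants, and Canonical Ampleness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof that a compact Brody-hyperbolic complex manifold of
positive dimension has ample canonical bundle, and hence is projective.
No K\"ahler hypothesis is made. The new ingredient is a harmonic majorant
for the derivative of a holomorphic disc, obtained from an explicit
barrier. With it, the known variational argument can be carried out among
discs that are smooth up to the boundary. No extremal disc has to be
constructed, and no boundary regularity theory for such a disc is needed.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A complex manifold $X$ is \emph{Brody hyperbolic}, or simply
\emph{hyperbolic}, if it receives no nonconstant holomorphic map from $\C$.
When $X$ is compact, Brody \cite{Brody} showed that this agrees with
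hyperbolicity in the sense of Kobayashi. Among compact Riemann surfaces,
both hyperbolicity and ampleness of the canonical bundle single out those
of genus at least two. Kobayashi asked in 1970 whether compact hyperbolic
manifolds of any dimension are projective \cite[Ch.~IX, \S3]{Kob}. The
stronger assertion that $K_X$ is ample became known as his canonical
ampleness conjecture. It was settled in 2026, and the purpose of this
paper is to simplify the proof.

\subsection{Canonical ampleness}

\begin{maintheorem}\label{thm:main}
The canonical bundle of a compact hyperbolic complex manifold $X$ of
positive dimension is ample. In particular, $X$ is projective.
\end{maintheorem}

Wu and Yau \cite{WY} proved ampleness for projective manifolds carrying a
K\"ahler metric of negative holomorphic sectional curvature. OpenAI
\cite{OAI} proved Theorem~\ref{thm:main} for all compact K\"ahler manifolds
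by varying an extremal holomorphic disc. Zhang \cite{Zhang} extracted a
volume Schwarz lemma from that argument. Iwai \cite{Iwai} gave a detailed
account of it, in which the volume bound is derived from a lower bound on
scalar curvature. In the generality stated above, the theorem is due to
Qin and Tian \cite[Theorem~A]{QT}. Li, Sun, Wang and Zhou also obtain it
within their theory of disc functionals \cite[Theorem~9.4]{LSWZ}.

The disc arguments of \cite{OAI}, \cite{Iwai}, \cite[\S3]{QT} and
\cite[\S\S3--5]{LSWZ} produce an extremal disc, prove that it has some
regularity at the boundary, and then construct frames and variations in a
Sobolev class. To remove the K\"ahler hypothesis, Qin and Tian need in
addition a comparison between the area of a disc and the $H^{1/2}$ energy
of its boundary trace. They prove it using Green energies, a partition of
the circle and a blow-up at the boundary \cite[\S3.1]{QT}. The proof below
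dispenses with all of these steps. It uses no statement from the 2026
papers. We do not treat the separate theorem on generically finite maps
\cite[Theorem~B]{QT}, and we do not seek the sharp constant in the volume
bound.

\subsection{Proof strategy}

Let $h,\beta$ be Hermitian metrics on $X$, and suppose that the Chern scalar
curvature of $\beta$ is at least $-n$, where $n=\dim X$. The central
estimate is
\begin{equation}\label{eq:intro}
 \cP_\beta(f)\le D_h^2+\log\frac{\beta^n}{h^n}(f(0))
\end{equation}
for holomorphic discs $f$ in $X$. Here $\cP_\beta(f)$ is the Green integral
of $f^*\Ric_\beta$, and $D_h$ is Brody's bound for $|f'(0)|_h$. To prove it,
we consider discs with a fixed center and the functional
\[
 F(f)=|f'(0)|_h^2+\cP_\beta(f)-\delta\,\cA(f)^\tau,\qquad
 \cA(f)=\int_\T\bigl(1+|f'|_\beta^2\bigr)\,d\sigma .
\]
We vary $f$ in the directions $zB_1,\dots,zB_n$, where $(B_j)$ is a
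holomorphic frame along $f$ that is orthonormal on the unit circle $\T$.
The first two terms of $F$ and these variations come from \cite{OAI}. The
idea of penalizing by a boundary quantity, in place of the area, comes
from \cite{QT}.

What is new is the penalty $\cA^\tau$ and the estimate that makes it usable.
Theorem~\ref{thm:majorant} shows that $|f'|_\beta\le Cw$, where $w$ is the
harmonic extension of the boundary values of $(1+|f'|_\beta^2)^{1/2}$.
(Duval's linear isoperimetric inequality \cite{Duval} is an earlier
estimate of the interior of a disc by its boundary under hyperbolicity.)
It follows that discs with bounded $\cA$ are equicontinuous on the closed
disc, and that the Laplacian $\cL$ of the variation satisfies
$\cL\cA\le C\cA$. For small $\tau$ this gives the linear inequality
\[
 \cL F\ge F-D_h^2-\log(\beta^n/h^n)(f(0))
\]
at \emph{every} smooth disc. Taylor's formula along a maximizing sequence,
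in the spirit of the Omori--Yau maximum principle, then yields
\eqref{eq:intro}.

The passage from \eqref{eq:intro} to ampleness is not new. We give it in
\S\ref{sec:ample}, following \cite{OAI} and \cite[\S4.2]{QT}.

\section{Preliminaries}

\subsection{Notation and conventions}

Throughout, $X$ is a compact connected hyperbolic manifold of dimension
$n\ge1$. A Hermitian metric is identified with its form
$\beta=i\sum\beta_{j\bar k}\,dz^j\wedge d\bar z^k$. We put
$\Ric_\beta=-\ddb\log\det(\beta_{j\bar k})$ and $S_\beta=\tr_\beta\Ric_\beta$.
The unit disc is $\Disc$, its boundary is $\T$, and $\lambda$ is planar
Lebesgue measure. We write $d\sigma=d\theta/2\pi$ on $\T$, and $\|\cdot\|$
is the norm of $L^2(\T,\sigma)$.

Until the end of \S\ref{sec:discs} we fix a Hermitian metric $\beta$.
Unlabelled lengths of vectors refer to $\beta$, and, unless otherwise
stated, $C$ denotes a constant depending only on $(X,\beta)$. Let $\nabla$,
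$R$ and $\Tor$ be the Chern connection, curvature and torsion. Fix $K>0$ with
\[
 |\langle R(V,\overline V)\xi,\xi\rangle|\le K|V|^2|\xi|^2,\qquad
 |\Tor(V,V')|\le K|V||V'|
\]
for tangent vectors $V,V'$ and for $\xi$ in $T_X$ or $T_X^*$. Let $f$ be a
holomorphic map from a planar domain to $X$, and let $\xi$ be a holomorphic
section of $f^*T_X$ or $f^*T_X^*$. Then
$(|\xi|^2)_{z\bar z}=|\nabla_z\xi|^2-\langle R(f',\overline{f'})\xi,\xi\rangle$.
Hence, using Cauchy--Schwarz for the second inequality,
\begin{equation}\label{eq:bochner}
 (|\xi|^2)_{z\bar z}\le|\nabla_z\xi|^2+K|f'|^2|\xi|^2,\qquad
 (\log|\xi|^2)_{z\bar z}\ge-K|f'|^2\quad\text{where }\xi\ne0 .
\end{equation}

\subsection{Holomorphic discs}

A \emph{smooth disc} is a smooth map $f\colon\cD\to X$ that is holomorphic
in $\Disc$. Its \emph{center} is $f(0)$. Holomorphic sections and frames
along $f$ are always required to be smooth on $\cD$.

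The next lemma is Forstneri\v c's graph theorem \cite[Theorem~1.2]{For},
combined with the triviality of holomorphic vector bundles over a disc.

\begin{lemma}\label{lem:graph}
Let $g\colon\cD\to X$ be continuous, and holomorphic in $\Disc$. There are
an open set $\Omega\subset\C\times\C^n$ and a holomorphic map
$\Psi\colon\Omega\to X$ such that $(z,v)\mapsto(z,\Psi(z,v))$ maps $\Omega$
biholomorphically onto a neighbourhood of the graph of $g$.
\end{lemma}

We call $\Psi$ a \emph{graph chart}. A smooth disc whose graph lies in this
neighbourhood can be written as $f(z)=\Psi(z,a(z))$, where
$a\colon\cD\to\C^n$ is smooth, and holomorphic in $\Disc$. The columns of
the partial differential $\Psi_v(z,a(z))$ form a holomorphic frame of
$f^*T_X$.

\begin{lemma}\label{lem:frame}
Along every smooth disc $f$ there is a holomorphic frame
$B=(B_1,\dots,B_n)$ of $f^*T_X$ that is orthonormal at each point of $\T$.
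\end{lemma}

\begin{proof}
A graph chart for $f$ gives a holomorphic frame $E$. Let $G$ be its Gram
matrix on $\T$. By \cite[Theorem~8.1.1]{PS}, every smooth loop in $GL_n(\C)$
is a product $\gamma_u\gamma_+$, where $\gamma_u$ is unitary and $\gamma_+$
extends to a smooth map $\cD\to GL_n(\C)$ holomorphic in $\Disc$. Apply
this to $G^{1/2}$. Then $G=\gamma_+^*\gamma_+$, and we take $B=E\gamma_+^{-1}$.
\end{proof}

This is the classical matrix spectral factorization; see also \cite{BR}.
We call such a frame \emph{adapted}. For a smooth disc $f$, define
\[
 \cA(f)=\int_\T(1+|f'|^2)\,d\sigma,\qquad
 \cP_\beta(f)=\log|\xi(0)|^2-\int_\T\log|\xi|^2\,d\sigma ,
\]
where $\xi$ is a nowhere vanishing holomorphic section of $f^*\det T_X$. The
mean value property shows that $\cP_\beta(f)$ does not depend on $\xi$. In
particular, if $M$ is the Gram matrix of an adapted frame, then
\begin{equation}\label{eq:Pdet}
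 \cP_\beta(f)=\log\det M(0).
\end{equation}

\subsection{Derivative bounds}

By Brody's lemma \cite{Brody}, the supremum $D_\beta$ of $|f'(0)|_\beta$
over all holomorphic maps $f\colon\Disc\to X$ is finite. Applying this to
the composition of $f$ with automorphisms of $\Disc$, we get
\begin{equation}\label{eq:brody}
 (1-|z|^2)\,|f'(z)|_\beta\le D_\beta\qquad(z\in\Disc).
\end{equation}
This is the only use of hyperbolicity in \S\ref{sec:discs}.

For $q$ continuous on $\cD$ and harmonic in $\Disc$, put
$q^*(\zeta)=\sup_{0\le r<1}|q(r\zeta)|$. The Hardy--Littlewood maximal
theorem \cite[Ch.~I, \S4]{Gar} gives an absolute constant $c$ with
\begin{equation}\label{eq:HL}
 \|q^*\|\le c\,\|q\| .
\end{equation}

\section{Estimates for holomorphic discs}\label{sec:discs}

We first control a disc and its adapted frames in terms of $\cA$. We then
apply a maximum principle on the set of discs with a given center.

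\subsection{A harmonic majorant for the derivative}

Given a smooth disc $f$, put $\rho=|f'|$. Let $w\ge1$ be the harmonic
extension of $(1+\rho^2)^{1/2}|_\T$, so that $\|w\|^2=\cA(f)$. Let
$p\in C^\infty(\cD)$ solve
\[
 p_{z\bar z}=-K\rho^2,\qquad p|_\T=0 .
\]
Then $p\ge0$. By \eqref{eq:bochner}, for every holomorphic section
$\xi\not\equiv0$ of $f^*T_X$ or $f^*T_X^*$,
\begin{equation}\label{eq:sub}
 \log|\xi|^2-p\quad\text{is subharmonic in }\Disc .
\end{equation}

\begin{theorem}[Harmonic majorant]\label{thm:majorant}
Every smooth disc $f$ satisfies
\[
 \rho\le Cw\ \text{ on }\cD,\qquad
 p(0)\le C_s\,\cA(f)^{s/2}\quad(0<s\le\tfrac14),\qquad
 \|\partial_rp\|^2\le C\cA(f),
\]
where $C_s$ depends only on $X$, $\beta$ and $s$.
\end{theorem}

\begin{proof}
We may assume that $f$ is nonconstant. Write $D=D_\beta$, $y=1-|z|^2$ and
$\Lambda=\max_{\cD}\rho/w$.

The function $\ell=\log(yw)$ satisfies
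$\ell_{z\bar z}=-y^{-2}-|w_z/w|^2$ and $\ell_z=-\bar z/y+w_z/w$. Hence
$|\ell_z|^2\le-2\ell_{z\bar z}$. For $0<s\le1/4$ it follows that
\[
 \bigl((yw)^s\bigr)_{z\bar z}
 =s(yw)^s\bigl(\ell_{z\bar z}+s|\ell_z|^2\bigr)
 \le-\frac s2\,(yw)^sy^{-2}.
\]
On the other hand, $y\rho\le D$ by \eqref{eq:brody}, and
$y\rho\le\Lambda yw$. Therefore $\rho^2\le D^{2-s}(\Lambda yw)^sy^{-2}$.
Thus $p-2Ks^{-1}D^{2-s}(\Lambda yw)^s$ is subharmonic, and it vanishes on
$\T$. The function $\log(\rho^2/w^2)-p$ is also subharmonic, by
\eqref{eq:sub} with $\xi=f'$, and it is nonpositive on $\T$. The maximum
principle gives
\begin{equation}\label{eq:barrier}
 \log\frac{\rho^2}{w^2}\le p\le\frac{2K}{s}\,D^{2-s}(\Lambda yw)^s
 \qquad\text{on }\cD .
\end{equation}
At a point where $\rho/w=\Lambda$ we have $\Lambda yw=y\rho\le D$. Evaluating
\eqref{eq:barrier} there, with $s=1/4$, gives $\Lambda\le e^{4KD^2}$. This is
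the first estimate. The second follows from \eqref{eq:barrier} at $z=0$,
because $w(0)\le\|w\|$.

For the third, let $q\ge0$ be the harmonic extension of $-\partial_rp|_\T$.
The two bounds on $\rho$ give, for $\zeta\in\T$,
\[
 \int_0^1\rho(r\zeta)^2\,dr
 \le\int_0^\infty\min\{\Lambda w^*(\zeta),D/t\}^2\,dt
 =2\Lambda D\,w^*(\zeta).
\]
By Green's formula and \eqref{eq:HL},
\[
 \|q\|^2=\frac{2K}{\pi}\int_\Disc q\rho^2\,d\lambda
 \le8K\Lambda D\int_\T q^*w^*\,d\sigma\le C\|q\|\,\|w\| .\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:compact}
A sequence of smooth discs on which $\cA$ is bounded has a subsequence
that converges uniformly on $\cD$.
\end{corollary}

\begin{proof}
The Poisson kernel at $z$ is at most $2/(1-|z|)$, so
$w(z)^2\le2\cA(f)/(1-|z|)$. Along the sequence, $|f'(z)|$ is therefore at
most a fixed multiple of $(1-|z|)^{-1/2}$. The discs are thus uniformly
Lipschitz on compact subsets of $\Disc$, and the distance from $f(r\zeta)$
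to $f(\zeta)$ is $O(\sqrt{1-r})$, uniformly in $f$ and $\zeta\in\T$. Hence
they are equicontinuous on $\cD$, and the Arzel\`a--Ascoli theorem applies.
\end{proof}

The next proof uses two-sided barriers, as in the familiar boundary
gradient estimate for a Dirichlet problem.

\begin{lemma}\label{lem:frame-estimate}
If $B$ is an adapted frame along a smooth disc $f$, then
\[
 \cP_\beta(f)\le nC_s\,\cA(f)^{s/2}\quad(0<s\le\tfrac14),\qquad
 \sum_{j=1}^n\|\nabla_zB_j\|^2\le C\cA(f).
\]
\end{lemma}

\begin{proof}
Let $M=(\langle B_k,B_j\rangle)_{j,k}$. A linear combination of the $B_j$
whose coefficients form a constant unit vector has length one on $\T$. By
\eqref{eq:sub}, its squared length is at most $e^p$ on $\cD$. Thus
$M\le e^pI$. The same argument for the dual frame gives $M^{-1}\le e^pI$, so
\[
 e^{-p}I\le M\le e^pI\qquad\text{on }\cD .
\]
By \eqref{eq:Pdet}, $\cP_\beta(f)\le np(0)$. On $\T$ both matrix inequalities
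are equalities. Hence $\partial_\theta M=0$ there, and the Hermitian matrix
$\partial_rM$ has operator norm at most $|\partial_rp|$. Since
$\nabla_zB=BM^{-1}M_z$, we obtain $|\nabla_zB_j|\le\frac12|\partial_rp|$ on
$\T$. Both assertions now follow from Theorem~\ref{thm:majorant}.
\end{proof}

\subsection{Pointwise volume comparison}

\begin{theorem}\label{thm:volume}
Let $h,\beta$ be Hermitian metrics on $X$ with $S_\beta\ge-n$, and put
$W=\log(\beta^n/h^n)$. Then every smooth disc $f$ satisfies
\[
 \cP_\beta(f)\le D_h^2+W(f(0)).
\]
In particular, constant discs give $\beta^n\ge e^{-D_h^2}h^n$.
\end{theorem}

We begin by computing the variations. Let $f(z)=\Psi(z,a(z))$ be a smooth
disc in a graph chart, with center $x$. Let $B$ be an adapted frame, and
write $B(z)=\Psi_v(z,a(z))U(z)$. The matrix $U$ is smooth on $\cD$ and
holomorphic in $\Disc$. For small $t\in\C^n$, set
\begin{equation}\label{eq:family}
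 f_t(z)=\Psi\bigl(z,\,a(z)+zU(z)t\bigr).
\end{equation}
These are smooth discs with center $x$, and $\partial_{t_j}f_t|_{t=0}=zB_j$.
For a functional $\Phi$ on discs, put
\[
 \cL\Phi=\sum_{j=1}^n\partial_{t_j}\partial_{\bar t_j}\Phi(f_t)\Big|_{t=0}.
\]

\begin{lemma}\label{lem:variation}
Under the hypotheses of Theorem~\ref{thm:volume}, there is a constant
$C_0=C_0(X,\beta)\ge4$ such that every family \eqref{eq:family} satisfies
\[
 \cL\,|f'(0)|_h^2\ge n+\cP_\beta(f)-W(x),\qquad
 \cL\cP_\beta\ge-n,\qquad \cL\cA\le C_0\,\cA(f).
\]
\end{lemma}

\begin{proof}
Differentiating \eqref{eq:family} in $z$ gives
\begin{equation}\label{eq:derivative}
 f_t'=\Psi_z+\Psi_v\bigl(a'+(zU)'t\bigr),
\end{equation}
with the derivatives of $\Psi$ taken at $(z,a+zUt)$. In particular
$f_t'(0)=f'(0)+B(0)t$. By \eqref{eq:Pdet}, the Gram matrix of $B(0)$ with
respect to $h$ has determinant $e^{\cP_\beta(f)-W(x)}$. The
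arithmetic--geometric mean inequality gives
\[
 \cL\,|f'(0)|_h^2=\sum_j|B_j(0)|_h^2
 \ge ne^{(\cP_\beta(f)-W(x))/n}\ge n+\cP_\beta(f)-W(x).
\]

Let $\varphi(z,v)$ be the logarithm of the Gram determinant of the columns
of $\Psi_v(z,v)$ with respect to $\beta$. Then
\begin{equation}\label{eq:Pchart}
 \cP_\beta(f_t)=\varphi(0,a(0))
 -\int_\T\varphi\bigl(\zeta,a(\zeta)+\zeta U(\zeta)t\bigr)\,d\sigma .
\end{equation}
For fixed $\zeta$, the variable $v$ is a system of holomorphic coordinates
on an open subset of $X$, in which $\Ric_\beta=-\ddb\varphi(\zeta,\cdot)$.
The vectors $\zeta B_j(\zeta)$ are orthonormal. Hence
$\cL\cP_\beta=\int_\T S_\beta\circ f\,d\sigma\ge-n$.

Finally, fix $\zeta\in\T$. By \eqref{eq:derivative}, $f_t'(\zeta)$ is a
holomorphic section of $T_X$ along the holomorphic map $t\mapsto f_t(\zeta)$.
At $t=0$ we have $\nabla_{t_j}f_t'=\nabla_z(zB_j)+\Tor(zB_j,f')$, and
$|\zeta B_j(\zeta)|=1$. The first inequality of \eqref{eq:bochner}, applied
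in the variable $t_j$, gives
\[
 \partial_{t_j}\partial_{\bar t_j}|f_t'|^2\big|_{t=0}
 \le\bigl(1+|\nabla_zB_j|+K\rho\bigr)^2+K\rho^2\qquad\text{on }\T .
\]
Sum over $j$, integrate, and apply Lemma~\ref{lem:frame-estimate}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:volume}]
Fix $x\in X$ and $\delta>0$, and put $\tau=1/C_0\le1/4$. On the set of
smooth discs with center $x$, define
\[
 F(f)=|f'(0)|_h^2+\cP_\beta(f)-\delta\,\cA(f)^\tau,\qquad b=\sup F .
\]
It is enough to prove that $b\le D_h^2+W(x)$. Indeed, this gives
$\cP_\beta(f)\le D_h^2+W(x)+\delta\cA(f)^\tau$ for each $f$, and we may then
let $\delta\to0$.

\smallskip
\textbf{Step 1. A differential inequality.}
Since the $\tau$-th power is concave,
$\cL(\cA^\tau)\le\tau\cA^{\tau-1}\cL\cA\le\cA^\tau$. By
Lemma~\ref{lem:variation}, every family \eqref{eq:family} with center $x$
therefore satisfies
\begin{equation}\label{eq:linear}
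 \cL F\ge\cP_\beta(f)-W(x)-\delta\cA(f)^\tau\ge F(f)-D_h^2-W(x).
\end{equation}

\textbf{Step 2. Uniform variations along a maximizing sequence.}
Lemma~\ref{lem:frame-estimate}, with $s=\tau$, gives
$F\le D_h^2+nC_\tau\cA^{\tau/2}-\delta\cA^\tau$. So $b$ is finite, and $\cA$
is bounded along a sequence $f_k$ with $F(f_k)\to b$. By
Corollary~\ref{cor:compact} we may assume that $f_k$ converges uniformly on
$\cD$. The limit $g$ is continuous, and holomorphic in $\Disc$. We use it
only to choose a graph chart $\Psi$.

Write $g=\Psi(z,a_\infty(z))$, and choose $\eta>0$ such that the compact set
\[
 Q=\{(z,v):|z|\le1,\ |v-a_\infty(z)|\le2\eta\}
\]
lies in $\Omega$. After discarding finitely many terms, we have
$f_k=\Psi(z,a_k(z))$ with $|a_k-a_\infty|\le\eta$. Choose adapted frames
$B^{(k)}=\Psi_v(z,a_k)U_k$ along the smooth discs $f_k$. In the rest of the
proof, all bounds are independent of $k$.

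The inverse of $\Psi_v$ is bounded on $Q$, and $B^{(k)}$ is orthonormal on
$\T$. Hence $U_k$ is bounded on $\T$, and so on $\cD$ by the maximum
principle. It follows that the families $f_{k,t}$ given by \eqref{eq:family}
are defined on a fixed ball $|t|\le r_0$, with $(z,a_k+zU_kt)\in Q$. Moreover,
\[
 f_k'=\Psi_va_k'+O(1),\qquad
 \nabla_zB^{(k)}=\Psi_vU_k'+O(1+|a_k'|).
\]
The bound on $\cA(f_k)$ and Lemma~\ref{lem:frame-estimate} now show that
$\|a_k'\|$ and $\|U_k'\|$ are bounded.

We claim that the third derivatives of $t\mapsto F(f_{k,t})$ are bounded on
$|t|\le r_0$. The term $|f_{k,t}'(0)|_h^2$ is a quadratic polynomial in
$t,\bar t$. For $\cP_\beta(f_{k,t})$ the claim follows from \eqref{eq:Pchart}
and the bound on $U_k$. By \eqref{eq:derivative}, the $t$-derivatives of
$|f_{k,t}'|^2$ of order at most three are $O(1+|a_k'|^2+|U_k'|^2)$ on $\T$.
So the corresponding derivatives of $\cA(f_{k,t})$ are bounded. Since
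$\cA\ge1$, the same holds for $\cA(f_{k,t})^\tau$. This proves the claim.

\smallskip
\textbf{Step 3. The maximum principle.}
We have $F(f_{k,t})\le b$. Average Taylor's formula over the sphere
$|t|=r\le r_0$ and use \eqref{eq:linear}. For a constant $C'$ independent
of $k$ and $r$, this gives
\[
 b\ge F(f_k)+\frac{r^2}{n}\bigl(F(f_k)-D_h^2-W(x)\bigr)-C'r^3 .
\]
Letting $k\to\infty$, we find $b-D_h^2-W(x)\le nC'r$. Now let $r\to0$.
\end{proof}

\section{Ampleness of the canonical bundle}\label{sec:ample}

\subsection{Results used in the proof}

We need the following published results. In (b), (c) and (e), $(N,h)$ is
any compact Hermitian manifold of dimension $n$.

\begin{enumerate}
\item[(a)] \emph{Poletsky--Rosay} \cite{Rosay}. Let $\phi$ be a continuous
real function on a connected complex manifold $Y$. Let $\widehat\phi(\xi)$
be the infimum of $\int_\T\phi\circ\gamma\,d\sigma$ over maps $\gamma$ into
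$Y$ that are holomorphic near $\cD$ and satisfy $\gamma(0)=\xi$. Then
$\widehat\phi$ is plurisubharmonic or identically $-\infty$.

\item[(b)] \emph{Regularization} \cite[Corollary~6.4]{Dem92}, \cite{BK}.
Let $\alpha$ be a smooth closed real $(1,1)$-form on $N$. Suppose that
$\alpha+\ddb u\ge0$ for a bounded quasi-plurisubharmonic function $u$. Then
for each $\varepsilon>0$ there is a smooth $\psi$ with
$\alpha+\varepsilon h+\ddb\psi>0$.

\item[(c)] \emph{Cherrier} \cite{Che}. For every Hermitian metric $\omega$
and smooth real function $G$ on $N$, there is a smooth $u$ with
$\omega+\ddb u>0$ and $(\omega+\ddb u)^n=e^{u+G}\omega^n$.

\item[(d)] \emph{Chern--Levine--Nirenberg} \cite{CLN}. Given balls
$O'\Subset O\subset\C^n$, there is a constant $C$ such that
$\int_{O'}\ddb|z|^2\wedge(\ddb u)^{n-1}\le C\sup_O|u|^{n-1}$ for all smooth
plurisubharmonic functions $u$ on $O$.

\item[(e)] \emph{Holomorphic Morse inequality} \cite[Theorem~0.1]{Dem85}.
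Let $L$ be a Hermitian holomorphic line bundle on $N$, with curvature form
$\theta\in2\pi c_1(L)$. Let $N_\theta$ be the set where $\theta$ is
nondegenerate and has at most one negative eigenvalue. Then
\[
 \vol(L):=\limsup_{m\to\infty}\frac{n!}{m^n}\,h^0(N,L^m)
 \ge(2\pi)^{-n}\int_{N_\theta}\theta^n .
\]
If $\vol(L)>0$, that is, if $L$ is big, then $N$ is Moishezon.

\item[(f)] A Moishezon manifold without rational curves is projective
\cite[Corollary~1.4.6]{BCHM}. A projective manifold without rational curves
whose canonical bundle is big has ample canonical bundle \cite[Lemma~2.1]{DT}.
\end{enumerate}

\subsection{Canonical ampleness and projectivity}

\begin{restated}
The canonical bundle of a compact hyperbolic complex manifold $X$ of
positive dimension is ample. In particular, $X$ is projective.
\end{restated}

\begin{proof}
Choose a Hermitian metric $h$ on $X$. After multiplying it by a large
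constant, we may assume that $S_h\ge-n$. Put $\alpha=-\Ric_h$.

\smallskip
\textbf{Step 1. A bounded potential.}
Theorem~\ref{thm:volume} with $\beta=h$ gives $\cP_h\le D_h^2$ on all smooth
discs. Let $\pi\colon Y\to X$ be the bundle $\det T_X$ with its zero section
removed, and let $\phi(\xi)=\log|\xi|_h^2$. A disc $\gamma$ in $Y$ is a
nowhere vanishing section along $\pi\circ\gamma$, so
\[
 \int_\T\phi\circ\gamma\,d\sigma=\phi(\gamma(0))-\cP_h(\pi\circ\gamma).
\]
Together with constant discs, this gives
$\phi-D_h^2\le\widehat\phi\le\phi$. By (a), $\widehat\phi$ is
plurisubharmonic. The difference $\widehat\phi-\phi$ is invariant under
scalar multiplication in the fibres, so it equals $u\circ\pi$ for a bounded
function $u$ on $X$. Restricting $\widehat\phi$ to the local section
$\partial_{z^1}\wedge\dots\wedge\partial_{z^n}$ shows that
$\log\det(h_{j\bar k})+u$ is plurisubharmonic. Thus $\alpha+\ddb u\ge0$.

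\smallskip
\textbf{Step 2. Smooth metrics with bounded potentials.}
Let $0<\varepsilon\le1$. By (b), there is a Hermitian metric
$\omega=\alpha+\varepsilon h+\ddb\psi$. Apply (c) with
$G=\psi+\log(h^n/\omega^n)$, and add $\psi$ to the solution. We obtain a
smooth function $u_\varepsilon$ such that
\[
 \beta_\varepsilon:=\alpha+\varepsilon h+\ddb u_\varepsilon>0,\qquad
 \beta_\varepsilon^n=e^{u_\varepsilon}h^n .
\]
Then $\Ric_{\beta_\varepsilon}=\varepsilon h-\beta_\varepsilon$, so
$S_{\beta_\varepsilon}\ge-n$. Theorem~\ref{thm:volume} gives
$u_\varepsilon\ge-D_h^2$. At a maximum point of $u_\varepsilon$ we have
$\beta_\varepsilon\le\alpha+h$, which bounds $u_\varepsilon$ from above
independently of $\varepsilon$.

On a relatively compact coordinate ball, choose $A$ such that both $h$ and
$\alpha+h$ are at most $A\,\ddb|z|^2$. Then
$0<\beta_\varepsilon\le\ddb(u_\varepsilon+A|z|^2)$ there. By (d) and a finite
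covering of $X$,
\begin{equation}\label{eq:mixed}
 \sup_{0<\varepsilon\le1}\int_Xh\wedge\beta_\varepsilon^{n-1}<\infty .
\end{equation}

\textbf{Step 3. Bigness and ampleness.}
The metric induced by $\beta_\varepsilon$ on $K_X$ has curvature form
$\theta=\beta_\varepsilon-\varepsilon h$. Let $\mu_1,\dots,\mu_n>0$ be the
eigenvalues of $\varepsilon h$ with respect to $\beta_\varepsilon$, so that
$\theta^n=\prod_j(1-\mu_j)\,\beta_\varepsilon^n$. We claim that
\[
 \mathbf 1_{X_\theta}\prod_j(1-\mu_j)\ge1-\sum_j\mu_j .
\]
If all $\mu_j<1$, this follows by induction on $n$. If exactly one
eigenvalue $\mu_k$ exceeds $1$ and the others are less than $1$, the product
is at least $1-\mu_k$. In the remaining cases the left side is zero and the
right side is nonpositive. Now (e) gives
\[
 (2\pi)^n\vol(K_X)\ge\int_X\beta_\varepsilon^n
   -n\varepsilon\int_Xh\wedge\beta_\varepsilon^{n-1}.
\]
Letting $\varepsilon\to0$ and using \eqref{eq:mixed}, we conclude that
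\[
 (2\pi)^n\vol(K_X)\ge e^{-D_h^2}\int_Xh^n>0 .
\]
Hence $K_X$ is big and $X$ is Moishezon. A hyperbolic manifold contains no
rational curve, so (f) shows that $X$ is projective and that $K_X$ is ample.
\end{proof}

\end{document}
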